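\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Capillary solitary waves and the maximum principle]
{The maximum principle excludes pure capillary solitary waves in 2D finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ifrim, Pineau, Tataru and Taylor that
a 2D irrotational fluid of finite depth carries no pure capillary solitary
wave. The proof is one application of the weak maximum principle to an explicit
harmonic function. It allows overhanging surfaces, and requires neither Besov
regularity nor integrability at infinity.
\end{abstract}

\maketitle

\section{Introduction}

A solitary wave is a travelling wave whose surface levels out at infinity,
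where the fluid is at rest. Whether a 2D incompressible, irrotational fluid can
carry one depends on the restoring forces and on the depth, as Table~1 shows.
This paper is about the entry in bold, which was the last to be decided.

\begin{center}
\medskip
\begin{tabular}{|l|c|c|}
\multicolumn{3}{c}{Table 1: Are there 2D irrotational solitary waves?}\\
\hline
Restoring force & Finite depth & Infinite depth\\
\hline
Gravity and capillarity & Yes & Yes\\
Gravity alone & Yes & No\\
Capillarity alone & \textbf{No} & No\\
\hline
\end{tabular}
\medskip
\end{center}

Our aim is an elementary proof of the following result.

\begin{thm}[Ifrim, Pineau, Tataru and Taylor \cite{IPTT}]\label{informal}
In finite depth, with surface tension and without gravity, every 2D
irrotational solitary wave is trivial, whether or not its surface is a graph.
\end{thm}

The precise statement is Theorem~\ref{Main}, whose hypotheses are weaker than
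those of \cite[Theorem 4.1]{IPTT}.

\subsection*{Historical perspectives}
For the affirmative entries of Table~1, see \cite{FH} (gravity alone) and
\cite{AK,IK} (both forces, in finite and infinite depth). In deep water, Hur
\cite{Hur} excluded gravity solitary waves with algebraic decay. Ifrim and
Tataru \cite{IT} removed the decay rate and also treated capillary waves.
Periodic pure capillary waves exist at every depth and may overhang
\cite{Crapper,Kinnersley}, so any proof of Theorem~\ref{informal} has to use
the behaviour at infinity.

The only earlier proof of Theorem~\ref{informal} known to us is the original
one. It passes to the logarithm of the derivative of the conformal map, gains
a derivative through Moser estimates in Besov spaces, and tests the resulting
nonlocal equation against a truncated multiplier. The product rule for the
Tilbert transform and a low frequency expansion of its symbol then allow the
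truncation to be removed, and Plancherel's theorem supplies the decisive sign.

None of these steps is needed here. We use instead a harmonic function $\Phi$
which vanishes on the bottom, where its vertical derivative is a positive
multiple of a square. Surface tension makes $\Phi\le0$ on the free surface. By
the maximum principle $\Phi\le0$ everywhere, so the square must be zero.

The function $\Phi$ is not new. Up to a constant factor, it is the
\emph{flow force flux function} of Kozlov, Lokharu and Wheeler \cite{KLW}, and
the idea of applying the maximum principle to it is also theirs. They study
gravity waves, for which $\Phi\geq0$, and combine this sign with Harnack's
inequality and asymptotics at infinity to exclude subcritical speeds. The
contribution of surface tension to the flow force is known as well; see, for
instance, Basu and Martin \cite{BM}. What we add is the observation that
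without gravity the sign of $\Phi$ is reversed, and that this is already
incompatible with its derivative on the bottom. An earlier non-existence proof
by the maximum principle, for gravity waves of one sign, is due to Craig
\cite{Craig}.

Two recent results concern neighbouring problems. Hsiao, Liang, To and Zhang
\cite{HLTZ} construct finite depth pure capillary solitary waves with constant
vorticity, so irrotationality cannot be dropped from Theorem~\ref{informal}.
Lokharu and Nilsson \cite{LN} use integral identities to exclude fully
localized gravity waves in 3D.

\section{The equations in Eulerian coordinates}

We first show where $\Phi$ comes from, for a smooth wave whose surface is a
graph. The proof of Theorem~\ref{Main} does not depend on this section.

Let the wave have speed $c$ and occupy the region $-h<y<\eta(x)$. Write $(u,v)$
for the velocity in the frame where the fluid is at rest at infinity. Then
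$u-iv$ is holomorphic in $z=x+iy$, and $v=0$ on the bottom. On the surface, the
kinematic condition and Bernoulli's law read
\begin{equation}\label{Euler}
v=(u-c)\eta_x,\qquad -cu+\tfrac12(u^2+v^2)+g\eta-\sigma\kappa=0,
\end{equation}
where $g$ is gravity, $\sigma$ is the coefficient of surface tension, and
$\kappa=\eta_{xx}(1+\eta_x^2)^{-3/2}$ is the curvature.

Starting from a point of the bottom, form the harmonic function
\[
\Psi=\Im\int (u-iv)^2\,dz=\int (u^2-v^2)\,dy-2uv\,dx.
\]
On the bottom, $\Psi=0$ and $\Psi_y=u^2$. On the surface, \eqref{Euler} gives
\[
\frac{d}{dx}\Psi(x,\eta(x))=(2cu-u^2-v^2)\eta_x=2(g\eta-\sigma\kappa)\eta_x.
\]
If $\eta,\eta_x,u,v$ tend to zero at infinity, it follows that
\begin{equation}\label{Euler top}
\Psi(x,\eta(x))=g\eta^2-2\sigma\Big(1-\frac1{\sqrt{1+\eta_x^2}}\Big).
\end{equation}
For $g=0$ the right side is nonpositive. Then $\Psi\le0$ throughout the fluid,
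and so $u^2=\Psi_y\le0$ on the bottom. For $g>0$ the term $g\eta^2$ destroys
the sign, in agreement with Table~1.

\section{The equations in holomorphic coordinates}

To allow surfaces which are not graphs, we adopt the setting of
\cite{HIT,IPTT}. The fluid domain is the image of the strip
\[
S=\{\zeta=\alpha+i\beta:\ -h<\beta<0\}
\]
under a conformal map $z(\zeta)=\zeta+W(\zeta)$. The \emph{top} $\beta=0$ is
sent to the free surface, and the \emph{bottom} $\beta=-h$ to the flat bed, so
$W_\alpha$ is real on the bottom. We write
\[
f=1+W_\alpha,\qquad \tau=\frac{f}{|f|}.
\]
On the top, $\tau$ is the unit tangent to the free surface.

\subsection{The solitary wave equation}
Seen from the moving frame, the fluid at the surface has speed $|c|/|f|$, and
the curvature is $-i\tau_\alpha/f$. Thus Bernoulli's law with $g=0$ is
\begin{equation}\label{Bernoulli}
-\frac{c^2}{2}\,\frac{|f|^2-1}{|f|^2}+\frac{i\sigma}{f}\,\tau_\alpha=0
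\qquad\text{on the top}.
\end{equation}
This is the equation assumed in \cite[Theorem 4.1]{IPTT}. As is done there, we
clear the denominator in front of $\tau_\alpha$, which gives
\begin{equation}\label{wave}
2i\sigma\,\tau_\alpha=c^2\Big(f-\frac1{\bar f}\Big)\qquad\text{on the top}.
\end{equation}
This form makes sense in distributions as soon as $f$ is continuous and has no
zeros; see also Remark~\ref{meaning}.

\subsection{Function spaces}
Let $\mathcal A$ be the class of continuous functions on $\overline S$ which
are holomorphic in $S$, real on the bottom, and tend to zero as
$|\alpha|\to\infty$, uniformly in $\beta$. Our proof uses no other space. This
subsection only checks that the solutions considered in \cite{IPTT} are
covered.

In \cite{IPTT}, a function $w$ on the top is called \emph{holomorphic} if
$\Im w=-\mathcal T_h\Re w$, where the Tilbert transform $\mathcal T_h$ has
symbol $-i\tanh(h\xi)$. The function $W_\alpha$ is taken to be holomorphic and
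in the Besov space $B^{1/2}_{2,1}$, whose norm in terms of Littlewood--Paley
projections is
$\|P_{\le0}w\|_{L^2}+\sum_{k\ge1}2^{k/2}\|P_kw\|_{L^2}$.

\begin{lem}\label{embedding}
If $w\in B^{1/2}_{2,1}$ is holomorphic, then its extension to $\overline S$
belongs to $\mathcal A$.
\end{lem}

\begin{proof}
Let $a=\Re w$. Cauchy--Schwarz on each dyadic block gives $\hat a\in L^1$. The
extension is
\[
w(\alpha+i\beta)=\frac1{2\pi}\int_{\mathbb R}e^{i\alpha\xi}\,m_\beta(\xi)\,
\hat a(\xi)\,d\xi,\qquad
m_\beta(\xi)=\frac{e^{-(\beta+h)\xi}}{\cosh(h\xi)}\in(0,2].
\]
Indeed, this function is holomorphic in $S$, is real on the bottom because
$m_{-h}$ is even, and equals $a-i\mathcal T_ha$ on the top because
$m_0=1-\tanh(h\xi)$. By dominated convergence and the Riemann--Lebesgue lemma,
$\beta\mapsto w(\cdot+i\beta)$ is continuous from the compact interval $[-h,0]$
into $C_0(\mathbb R)$. This gives continuity on $\overline S$ and uniform
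decay.
\end{proof}

\begin{rem}\label{meaning}
Passing from \eqref{Bernoulli} to \eqref{wave} is legitimate when
$W_\alpha\in B^{1/2}_{2,1}$ and $|f|>\delta>0$. The space
$H^{1/2}\cap L^\infty$ is an algebra preserved by Lipschitz maps fixing zero,
so it contains $\tau-1$ and $1/f-1$. Hence $\tau_\alpha\in H^{-1/2}$, and
$\tau_\alpha/f$ is the distribution
$\varphi\mapsto\langle\tau_\alpha,\varphi/f\rangle$. Test \eqref{Bernoulli}
with $\varphi=f_n\psi$, where $\psi\in C_c^\infty$ and the $f_n$ are
mollifications of $f$. The functions $f_n\psi/f$ are bounded in $H^{1/2}$ and
tend to $\psi$ uniformly, hence weakly in $H^{1/2}$. The limit is \eqref{wave}
tested with $\psi$.
\end{rem}

\section{Non-existence when surface tension acts alone}

We now state the theorem precisely. By Lemma~\ref{embedding} it applies to
holomorphic $W_\alpha\in B^{1/2}_{2,1}$, and so it contains
\cite[Theorem 4.1]{IPTT}.

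\begin{thm}\label{Main}
Let $\sigma>0$, $c\in\mathbb R$ and $W_\alpha\in\mathcal A$. If $f=1+W_\alpha$
has no zeros in $\overline S$ and solves \eqref{wave} in the sense of
distributions, then $W_\alpha=0$.
\end{thm}

\begin{proof}
Set
\[
G=\frac{(f-1)^2}{f}=f+\frac1f-2\in\mathcal A,
\qquad
\Phi(\zeta)=\Im\int_{-ih}^{\zeta}G(s)\,ds.
\]
By Cauchy's theorem the integral does not depend on the path in $\overline S$.
Thus $\Phi$ is harmonic in $S$ and $C^1$ on $\overline S$, with
\[
\Phi_\alpha=\Im G,\qquad \Phi_\beta=\Re G.
\]
Since $G$ is real on the bottom, $\Phi=0$ there. Integrating $\Phi_\beta$
upward shows that $\Phi\to0$ uniformly as $|\alpha|\to\infty$.

We have $\Im(f-1/\bar f)=\Im G$, so the imaginary part of \eqref{wave} is
$2\sigma(\Re\tau)_\alpha=c^2\Phi_\alpha$. As $\tau\to1$ and $\Phi\to0$ at
infinity, this integrates to
\begin{equation}\label{top}
c^2\Phi=-2\sigma(1-\Re\tau)\qquad\text{on the top}.
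\end{equation}
Hence $\Phi\le0$ on the top. For $c\ne0$ this holds because $|\tau|=1$. For
$c=0$, \eqref{top} forces $\tau=1$, so $G$ is real on the top and $\Phi$ is
constant there, hence zero.

The maximum principle now gives $\Phi\le0$ in $\overline S$. Because $\Phi$
vanishes on the bottom, it follows that
\[
\frac{(f-1)^2}{f}=\Phi_\beta\le0\qquad\text{on the bottom}.
\]
But there $f$ is real, has no zeros and tends to $1$, so it is positive.
Therefore $f=1$ on the bottom. By Schwarz reflection and the identity theorem,
$f\equiv1$.
\end{proof}

\begin{rem}
Decay at one end suffices. Keep the other hypotheses, but replace the decay of
$W_\alpha$ by the assumptions that $f$ and $1/f$ are bounded on $\overline S$
and that $f\to1$ uniformly as $\alpha\to+\infty$. One end is enough to fix the
constant in \eqref{top} and the sign of $f$ on the bottom. Since $\Phi$ is
bounded, the maximum principle applies to
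$\Phi-\varepsilon\cosh(\alpha/h)\cos(\beta/h)$ for each $\varepsilon>0$.
Letting $\varepsilon\to0$ gives $\Phi\le0$, and $f\equiv1$ follows as before.
This is a capillary counterpart of the result on half-solitary gravity waves in
\cite{KLW}. For periodic waves the constant of integration in \eqref{top} need
not vanish, which is why the argument does not exclude them.
\end{rem}

\end{document}
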